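\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\covol}{covol}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Divergence over Fractals for Polynomial Symbols without Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eceizabarrena and Ponce-Vanegas on fractal sets of divergence for dispersive equations with symbol $\xi_1^k+W(\xi')$. The frequencies of our datum lie in one residue class modulo a prime $q$, where the symbol is affine modulo $q^2$. The solution is then large, with no cancellation, near a lattice, and the dimension of the set of divergence is controlled by one sum over the dual lattice. Neither Deligne's theorem nor the Mass Transference Principle is needed, and the non-singularity hypothesis is weakened to a linear one.
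\end{abstract}

\maketitle

\section{Introduction}

Let $n,k\ge2$ be integers, put $d=n-1$, and consider the problem
\[
i\hbar\,\partial_tu+P(D)u=0,\qquad u(\cdot,0)=f,\qquad\text{with}\qquad P(\xi)=\xi_1^k+W(\xi').
\]
Here $\hbar=1/(2\pi)$, $D=-i\hbar\partial$, $\xi=(\xi_1,\xi')\in\R\times\R^d$, and $W$ is a real polynomial of degree $k$ with leading form $W_k$. The solution is
\[
T_tf(x)=\int\widehat f(\xi)\,e\big(x\cdot\xi+tP(\xi)\big)\,d\xi,\qquad e(z)=e^{2\pi iz}.
\]
Given $\alpha\le n$, we look for data $f\in H^s(\R^n)$, with $s$ as large as possible, such that $T_tf$ diverges as $t\to0$ on a set of Hausdorff dimension $\alpha$.

\subsection{Motivation}

For the Schr\"odinger equation and Lebesgue measure, the question goes back to Carleson \cite{Carleson}. The critical exponent is $n/(2(n+1))$, by the examples of Dahlberg and Kenig \cite{DK} and Bourgain \cite{Bourgain} and the estimates in \cite{Carleson,DGL,DZ}. Fractal versions of Bourgain's result were obtained by Luc\`a and Rogers \cite{LR} and by Luc\`a and Ponce-Vanegas \cite{LPV}.

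An, Chu and Pierce \cite{ACP} treated $\xi_1^k+\dots+\xi_n^k$ for $\alpha=n$, using Deligne's theorem in place of Gauss sums. Eceizabarrena and Ponce-Vanegas \cite{EPV} extended this to the symbols above and to $\alpha<n$, with the help of the Mass Transference Principle for rectangles of Wang and Wu \cite{WW}. Deligne's theorem also underlies the later examples in \cite{CP,EY}. For $\alpha=n$ and some symbols, Chu \cite{Chu} has recently obtained larger exponents by a different mechanism.

\subsection{Results}

Throughout, we write $\gamma=n-\alpha$ and $\gamma_0=\min\{\gamma,1\}$, and we set
\[
\theta_1=\frac{1/2+(k-1)\gamma}{d(k-1)+k},\qquad
\theta_2=\frac{1/2+\gamma}{d+k},\qquad
\theta_3=\frac{1+\gamma_0}{2k}.
\]
In this notation, the main result of \cite{EPV} reads as follows.

\begin{thm}[{\cite[Theorem 1.4]{EPV}}]\label{thm:EPV}
Let $W$ have rational coefficients, and let $\nabla W_k\ne0$ on $\C^d\setminus\{0\}$. Assume one of the following:
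\begin{enumerate}
\item[(i)] $s<\frac14+\frac d2\theta_1$ and $0\le\gamma\le\frac d{2k}$;
\item[(ii)] $s<\frac14+\frac d2\theta_2$, and $\frac d{2k}\le\gamma\le\frac12+\frac dk$ if $k\le2d$, or $\frac d{2k}\le\gamma\le\frac d{k-d}$ if $k>2d$;
\item[(iii)] $s<\frac14+\frac d2\theta_3$, $k>2d$ and $\frac d{k-d}\le\gamma\le\frac{k+d}{2k-d}$.
\end{enumerate}
Then for some $f\in H^s(\R^n)$ the solution $T_tf$ diverges on a set of Hausdorff dimension $\alpha$.
\end{thm}

We deduce it from a stronger statement, whose proof treats all the ranges at once.

\begin{thm}\label{thm:main}
Suppose that $W_k$ has rational coefficients and that
\begin{equation}\label{eq:H}
\text{the forms }\ \partial_2W_k,\dots,\partial_nW_k\ \text{ are linearly independent.}
\end{equation}
Let $1\le\alpha\le n$ and $s<\frac14+\frac d2\min\{\theta_1,\theta_2,\theta_3\}$. Then there are $f\in H^s(\R^n)$ and a compact set $F$ with $0<\HH^\alpha(F)<\infty$ such that
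\[
\limsup_{t\to0^+}|T_tf(x)|=\infty\qquad\text{for every }x\in F.
\]
\end{thm}

The datum $f$ and all the functions $T_tf$, $t>0$, will be continuous on a fixed neighborhood of $F$, so their pointwise values are unambiguous. Condition \eqref{eq:H} only says that $W_k$ cannot be written in fewer variables. It admits singular forms such as $|\xi'|^4$ or $\xi_2^2\xi_3$ in $n=3$.

Our datum is a Dahlberg--Kenig wave packet in $x_1$ times a comb of frequencies in $x'$, as in \cite{Bourgain,LR,ACP,EPV}. The closest model is the example of Luc\`a and Rogers \cite{LR} for $k=2$. They avoid Gauss sums by taking a comb with purely constructive interference, which comes from \cite{BBCRV}, and moving it in a well-chosen direction by Galilean invariance. That symmetry is missing for $k\ge3$. Our main observation is that it can be replaced by the congruence
\begin{equation}\label{eq:Taylor}
V(r+qm)\equiv V(r)+q\,m\cdot\nabla V(r)\pmod{q^2},\qquad r,m\in\Z^d,
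\end{equation}
which holds for every integer polynomial $V$ by Taylor's formula. A comb supported on the class $r$ modulo $q$ therefore reappears at suitable times, translated by multiples of $\nabla V(r)/q$. We find a good direction by averaging over $r$.

Such a comb is a Knapp example modulo $q^2$; see Hickman and Wright \cite{HW} for Knapp examples over $\Z/N\Z$. Frequencies in an affine congruence class, selected by counting, were recently used by Cen, Gao and Zhang \cite{CGZ} for the periodic Schr\"odinger equation. To bound the dimension we multiply periodic densities at lacunary scales, an idea of Kaufman \cite{Kaufman}, and control the energy of the product; compare \cite{Persson}.

\subsection*{Outline of the paper}

\begin{itemize}
\item \textit{Section \ref{sec:counter}:} We construct the datum and locate the points where its evolution is large.
\item \textit{Section \ref{sec:dim}:} We reduce the dimension of that set to a lattice sum, and we estimate the sum.
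\item \textit{Section \ref{sec:exp}:} We fix the parameters and prove both theorems.
\end{itemize}

\subsection*{Notations}

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|g\|_{H^s}^2=\int|\widehat g|^2\langle\xi\rangle^{2s}d\xi$, and $\HH^\alpha$ is the $\alpha$-dimensional Hausdorff measure. Constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ never depend on the parameters $R,A,q,r$ introduced below.

\section{Construction of the counterexample}\label{sec:counter}

\subsection{A datum at one scale}

Fix an integer $b\ge1$ such that $V=bW_k$ has integer coefficients. Our parameters are a scale $R\ge4$, an integer $1\le A\le R$, a prime $q$ and a residue $r\in\{0,\dots,q-1\}^d$. Objects that depend on all four carry only the subscript $R$. Put $L=R/A\ge1$ and
\[
\Lambda=\big\{L(m+r/q):m\in\{0,\dots,A-1\}^d\big\},\qquad
\Omega=[R,R+R^{1/2}]\times\big(\Lambda+[0,1)^d\big).
\]
Define $f_R$ by $\widehat{f_R}=|\Omega|^{-1}\mathbf 1_\Omega$. Since $|\Omega|=R^{1/2}A^d$ and $|\xi|\simeq R$ on $\Omega$,
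\begin{equation}\label{eq:norm}
\|f_R\|_{H^s}\simeq R^{s-1/4}A^{-d/2}.
\end{equation}

We will evaluate the solution at multiples of $t_0=b\,q^{k-2}L^{-k}$. In time $t_0$ the wave packet in $x_1$ travels the distance
\begin{equation}\label{eq:tau}
\tau=kR^{k-1}t_0=kb\,q^{k-2}A^k/R.
\end{equation}
With $v=\nabla V(r)\in\Z^d$, define the lattice
\[
\Gamma=\Big\{\Big(-j\tau,\ \frac1L\Big(p-\frac{jv}q\Big)\Big):j\in\Z,\ p\in\Z^d\Big\}\subset\R^n.
\]
For a small constant $c>0$, let
\[
E_R=\Gamma+\{z:|z_1|\le cR^{-1/2},\ |z'|\le cR^{-1}\},\qquad
U=(-2c,-c)\times(-c,c)^d,\qquad I=[2^{-k}c,3c].
\]

\begin{prop}\label{prop:large}
If $c$ is small enough in terms of $P$, then for each $x\in U\cap E_R$ there is a time $t$ with $kR^{k-1}t\in I$ and $|T_tf_R(x)|\ge1/2$.
\end{prop}

\begin{proof}
Write $x=y+z$, where $y\in\Gamma$ corresponds to $(j,p)$ and $z$ is as in the definition of $E_R$. Take $t=jt_0$. Then $kR^{k-1}t=z_1-x_1\in I$.

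Let $\lambda=L(m+r/q)\in\Lambda$. By homogeneity, $tW_k(\lambda)=jV(r+qm)/q^2$. Hence \eqref{eq:Taylor} gives, modulo $1$,
\[
y'\cdot\lambda+tW_k(\lambda)\equiv
\Big(\frac{Ly'\cdot r}q-\frac{j\,m\cdot v}q\Big)+\Big(\frac{jV(r)}{q^2}+\frac{j\,m\cdot v}q\Big),
\]
and the right-hand side does not depend on $m$.

Now let $\xi=(R+\eta_1,\lambda+\eta')\in\Omega$, with $0\le\eta_1\le R^{1/2}$ and $\eta'\in[0,1)^d$. Then
\begin{align*}
x\cdot\xi+tP(\xi)={}&\big[x_1R+tR^k\big]+\big[y'\cdot\lambda+tW_k(\lambda)\big]+z_1\eta_1+z'\cdot\lambda+x'\cdot\eta'\\
&+t\big((R+\eta_1)^k-R^k-kR^{k-1}\eta_1\big)+t\big(W(\lambda+\eta')-W_k(\lambda)\big).
\end{align*}
The square brackets are constant modulo $1$ on $\Omega$. Each of the other five terms is $O(c)$, with a constant depending only on $P$, because $|\lambda|\lesssim R$ and $|t|\lesssim cR^{1-k}$. So for small $c$, $T_tf_R(x)$ is an average of unit complex numbers within angle $\pi/3$ of a fixed one.
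\end{proof}

From now on $c$ is fixed. At all other time scales the wave packet is away from $U$.

\begin{lem}\label{lem:small}
If $t\ge0$ and $kR^{k-1}t\notin I$, then $|T_tf_R(x)|\lesssim R^{-1/2}$ for all $x\in U$.
\end{lem}

\begin{proof}
The integral defining $T_tf_R$ factors. Bounding the factor in $\xi'$ trivially, we get
\[
|T_tf_R(x)|\le R^{-1/2}\,\Big|\int_R^{R+R^{1/2}}e(x_1\xi_1+t\xi_1^k)\,d\xi_1\Big|.
\]
The derivative $x_1+kt\xi_1^{k-1}$ of the phase is monotone on $[R,2R]$. It is at most $-c/2$ there if $kR^{k-1}t<2^{-k}c$, and at least $c$ if $kR^{k-1}t>3c$. One integration by parts shows that the integral is $O(1/c)$.
\end{proof}

\subsection{The sum over scales}

We add up the data as in \cite[Section 3.2]{EPV}.

\begin{prop}\label{prop:sum}
Let $\theta>0$, and take a sequence of parameters $(R_N,A_N,q_N,r_N)_{N\ge1}$ with $R_{N+1}\ge20R_N$ and $A_N\ge R_N^\theta$. Then $f=\sum_NNf_{R_N}$ belongs to $H^s$ for all $s<\frac14+\frac d2\theta$. Moreover, $T_tf$ is continuous on $U$ for each $t\ge0$, and
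\[
\limsup_{t\to0^+}|T_tf(x)|=\infty\qquad\text{for every }x\in U\cap\bigcap_NE_{R_N}.
\]
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:norm}; in particular, the series converges in $L^2$. Fix $t\ge0$. Since $20^{k-1}>3\cdot2^k$, at most one index $N$ satisfies $kR_N^{k-1}t\in I$. By Lemma \ref{lem:small}, the other terms of $\sum_NN\,T_tf_{R_N}$ are dominated on $U$ by a multiple of the convergent series $\sum_NNR_N^{-1/2}$. So the series converges uniformly on $U$, which gives continuity.

If $x\in U\cap E_{R_N}$, let $t_N\simeq R_N^{1-k}$ be the time given by Proposition \ref{prop:large}. The exceptional index for $t_N$ is $N$, so $|T_{t_N}f(x)|\ge N/2-O(1)$.
\end{proof}

\section{The dimension of the set of divergence}\label{sec:dim}

In this section $1\le\alpha\le n$, that is, $0\le\gamma\le d$. We only consider parameters with $\tau\le1$.

\subsection{Reduction to a lattice sum}

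Testing against the generators of $\Gamma$, we find that its dual lattice is
\begin{equation}\label{eq:dual}
\Gamma^*=\Big\{\Big(\frac a{q\tau},\,Lm\Big):a\in\Z,\ m\in\Z^d,\ a+m\cdot\nabla V(r)\equiv0\pmod q\Big\}.
\end{equation}
Its nonzero elements have length at least $\min\{L,1/\tau\}\ge1$.

Fix $\psi\in C_c^\infty(B(0,c))$ with $\psi\ge0$ and $\int\psi=1$, and let $\psi_R(z)=R^{d+1/2}\psi(R^{1/2}z_1,Rz')$. By Poisson summation,
\[
\nu_R(x):=\covol(\Gamma)\sum_{y\in\Gamma}\psi_R(x-y)=1+\sum_{\ell\in\Gamma^*\setminus\{0\}}\widehat{\psi_R}(\ell)\,e(\ell\cdot x).
\]
The function $\nu_R$ is smooth, nonnegative and supported in $E_R$. We measure its distance to $1$ by
\[
S_R=\sum_{\ell\in\Gamma^*\setminus\{0\}}|\widehat{\psi_R}(\ell)|^2\,|\ell|^{-\gamma}.
\]

We need two textbook facts about a compact set $K\subset\R^n$.
\begin{enumerate}
\item[(a)] If $K$ supports a nonzero finite positive measure $\mu\in H^{-\gamma/2}$, then $\HH^\alpha(K)>0$. For $\alpha=n$ this is clear, since $\mu\in L^2$. For $\alpha<n$, the energy $\iint|x-y|^{-\alpha}d\mu\,d\mu=C\int|\widehat\mu|^2|\xi|^{-\gamma}d\xi$ is finite, which forces $\HH^\alpha(K)=\infty$; see \cite[Theorem 3.10]{Mattila} and \cite[Theorem 4.13]{Falconer}.
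\item[(b)] If $\HH^\alpha(K)>0$, then $K$ has a compact subset $F$ with $0<\HH^\alpha(F)<\infty$; see \cite[Theorem 4.10]{Falconer}.
\end{enumerate}

\begin{prop}\label{prop:dim}
Suppose that $R\to\infty$ and $S_R\to0$ along a sequence of parameters. Then there is a subsequence with $R_{N+1}\ge20R_N$ such that $U\cap\bigcap_NE_{R_N}$ contains a compact set $F$ with $0<\HH^\alpha(F)<\infty$.
\end{prop}

\begin{proof}
Write $\|\cdot\|$ for the norm of $H^{-\gamma/2}$, and let $\phi\in C_c^\infty(\R^n)$. As $\Gamma^*$ is $1$-separated, $\sum_{\ell\in\Gamma^*}|\widehat\phi(\xi-\ell)|\lesssim_\phi1$ for all $\xi$. By the Cauchy--Schwarz inequality and $\langle\xi\rangle^{-\gamma}\lesssim\langle\ell\rangle^{-\gamma}\langle\xi-\ell\rangle^\gamma$,
\[
\|\phi\,\nu_R-\phi\|^2\lesssim_\phi\sum_{\ell\in\Gamma^*\setminus\{0\}}|\widehat{\psi_R}(\ell)|^2\int|\widehat\phi(\xi-\ell)|\,\langle\xi\rangle^{-\gamma}\,d\xi\lesssim_\phi S_R.
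\]
Thus $\phi\,\nu_R\to\phi$ in $H^{-\gamma/2}$ along the sequence.

Start from a nonzero, nonnegative $\phi_0\in C_c^\infty(U)$. Choose $R_1,R_2,\dots$ successively, with $R_{N+1}\ge20R_N$, so large that $\phi_N=\phi_{N-1}\nu_{R_N}$ satisfies $\|\phi_N-\phi_{N-1}\|\le3^{-N}\|\phi_0\|$. Then $\phi_N$ converges in $H^{-\gamma/2}$ to some $\mu$ with $\|\mu\|\ge\|\phi_0\|/2$. The limit is a nonnegative distribution supported in the compact set $K=\supp\phi_0\cap\bigcap_NE_{R_N}$, hence a nonzero finite measure on $K$. Now apply (a) and (b).
\end{proof}

\subsection{The choice of the residue class}

This is the only step that uses \eqref{eq:H}. Its one arithmetic input is the Schwartz--Zippel bound \cite{Schwartz}: a nonzero polynomial of degree at most $k-1$ has at most $(k-1)q^{d-1}$ zeros in $\F_q^d$.

\begin{prop}\label{prop:average}
Assume \eqref{eq:H}, let $\epsilon>0$, and let the prime $q$ be large in terms of $V$. Then, for all $R$ and $A$ with $\tau\le1$, there is a residue $r$ such that
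\begin{equation}\label{eq:S}
S_R\lesssim_\epsilon R^\epsilon\Big(\tau R^{(1-\gamma_0)/2}+A^dR^{-\gamma}q^{-1}+A^dR^{1/2-\gamma}\tau\Big).
\end{equation}
\end{prop}

\begin{proof}
We bound the mean of $S_R$ over $r$, with $\ell$ parametrized by $(a,m)$ as in \eqref{eq:dual}.

\smallskip
$\bullet$ \textit{Terms with $m=0$.} Here $\ell$ runs over the nonzero multiples of $(1/\tau,0)$, whatever $r$ is. We have $|\ell|^{-\gamma}\le|\ell|^{-\gamma_0}$, and $|\widehat{\psi_R}(\ell)|^2\lesssim(R^{1/2}/|\ell|)^{1-\gamma_0+\epsilon}$ because $\widehat\psi$ is a Schwartz function. So these terms contribute
\[
\lesssim R^{(1-\gamma_0+\epsilon)/2}\sum_{h\ge1}(\tau/h)^{1+\epsilon}\lesssim R^\epsilon\,\tau R^{(1-\gamma_0)/2}.
\]

$\bullet$ \textit{Terms with $m\ne0$.} Put $M=\tau R^{1/2}$, so that $\widehat{\psi_R}(\ell)=\widehat\psi\big(a/(qM),\,m/A\big)$. Since $\gamma\le d$, we have $|\widehat\psi(w)|^2\lesssim\langle w_1\rangle^{-2}|w'|^{-(d-\gamma+\epsilon)}$. Together with $|\ell|\ge R|m|/A$, this gives
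\[
|\widehat{\psi_R}(\ell)|^2\,|\ell|^{-\gamma}\lesssim A^{d+\epsilon}R^{-\gamma}\,|m|^{-d-\epsilon}\Big\langle\frac a{qM}\Big\rangle^{-2}.
\]
Let $\rho(a,m)$ be the proportion of residues $r$ with $a+m\cdot\nabla V(r)\equiv0\pmod q$. As $A\le R$, it remains to show that
\begin{equation}\label{eq:rho}
\sum_{m\ne0}\sum_{a\in\Z}\rho(a,m)\,|m|^{-d-\epsilon}\Big\langle\frac a{qM}\Big\rangle^{-2}\lesssim q^{-1}+M.
\end{equation}
We will use that $\sum_{a\in\Z}\langle a/B\rangle^{-2}\lesssim1+B$ for all $B>0$.

By \eqref{eq:H}, the matrix of coefficients of $\partial_2V,\dots,\partial_nV$ has a nonzero $d\times d$ minor, and a large prime $q$ does not divide it. Hence, for $m\notin q\Z^d$, the form $m\cdot\nabla V$ of degree $k-1\ge1$ is nonzero modulo $q$, and so is the polynomial $a+m\cdot\nabla V$. Therefore $\rho(a,m)\le(k-1)/q$, and these $m$ contribute $\lesssim q^{-1}(1+qM)$ to \eqref{eq:rho}.

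For $m\in q\Z^d$, we have $\rho(a,m)=0$ unless $q$ divides $a$. These $m$ contribute $\lesssim q^{-d}(1+M)$. This proves \eqref{eq:rho}.
\end{proof}

\section{The Sobolev exponents}\label{sec:exp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pick $0<\theta<\min\{\theta_1,\theta_2,\theta_3\}$ with $s<\frac14+\frac d2\theta$. We claim that some $\kappa>0$ satisfies
\begin{equation}\label{eq:conditions}
k\theta+(k-2)\kappa<\frac{1+\gamma_0}2,\qquad
d\theta-\gamma<\kappa,\qquad
(k+d)\theta+(k-2)\kappa<\frac12+\gamma.
\end{equation}
It is enough to check the first and third inequalities at $\kappa_0=\max\{0,d\theta-\gamma\}$, and then to take $\kappa$ slightly larger than $\kappa_0$. If $\kappa_0=0$, they read $\theta<\theta_3$ and $\theta<\theta_2$. If $\kappa_0=d\theta-\gamma>0$, the third reads $\theta<\theta_1$, and it implies $k\theta+(k-2)\kappa_0<\frac12-\kappa_0$, hence the first.

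Let $q$ run through the large primes, and set $R=q^{1/\kappa}$ and $A=\lceil R^\theta\rceil$. Then $A\le R$, because $\theta<1/k$. By \eqref{eq:tau},
\[
\tau\simeq R^{k\theta+(k-2)\kappa-1},
\]
which tends to $0$ by the first inequality in \eqref{eq:conditions}. The three inequalities say precisely that the three terms in parentheses in \eqref{eq:S} are, up to constants, negative powers of $R$. So for small $\epsilon$, Proposition \ref{prop:average} provides residues $r$ for which $S_R\to0$. Proposition \ref{prop:dim} now gives the scales $R_N$ and the set $F$, and Proposition \ref{prop:sum} gives the datum $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EPV}]
If \eqref{eq:H} fails, then $w\cdot\nabla W_k$ vanishes identically for some real $w\ne0$. Then $W_k(\cdot+w)=W_k$, and so $\nabla W_k(w)=\nabla W_k(0)=0$, against the hypothesis. Thus \eqref{eq:H} holds. Also, $\gamma\le d$ in all three ranges. It remains to see that the $\theta_i$ named in each range is the smallest of the three.

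The affine functions $\theta_1$ and $\theta_2$ of $\gamma$ both equal $1/(2k)$ at $\gamma=d/(2k)$, and the slope of $\theta_1$ is at least that of $\theta_2$. Hence $\theta_1\le\theta_2\le1/(2k)\le\theta_3$ in (i), while $\theta_2\le\theta_1$ in (ii) and (iii). Finally,
\[
\theta_2\le\theta_3\quad\Longleftrightarrow\quad
\begin{cases}
(k-d)\gamma\le d&\text{if }\gamma\le1,\\
\gamma\le\frac12+\frac dk&\text{if }\gamma\ge1.
\end{cases}
\]
If $k\le2d$, this holds throughout (ii). If $k>2d$, then $\gamma<1$ in (ii) and (iii), and we get $\theta_2\le\theta_3$ in (ii) and $\theta_3\le\theta_2$ in (iii).
\end{proof}

\end{document}
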